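\documentclass[twoside,12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\core}{\mathrm{C}}
\newcommand{\ball}{\mathsf{B}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{The Coreness of Random Geometric Graphs:\\ Sharp Rates and Limits for All Diverging Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coreness of a node is a standard measure of its centrality in a network. Aamari, Arias-Castro and Berenfeld showed that, in a random geometric graph on $n$ points drawn from a density $f$ on $\bbR^d$, the normalized coreness converges to a \emph{continuum coreness} when the degrees grow faster than $\log n$. We remove this condition and find the limit however slowly the degrees diverge. For degrees much smaller than $\log n$, it is $f/2$ if $d\ge2$ and $f/\log 4$ if $d=1$. For degrees of order $\log n$, it belongs to a new one-parameter family. In the original regime, we determine the exact rate of uniform convergence for H\"older densities, and disprove the rate conjectured by these authors in every dimension $d\ge 2$.
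\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{coreness} of a node is the largest $\ell$ for which the node lies in a subgraph of minimum degree at least $\ell$. The notion goes back to \citet{seidman}, and it is well understood in Erd\H{o}s--R\'enyi graphs \citep{psw}. For random geometric graphs \citep{penrose}, it was studied by \citet{aab}. Their main theorem identifies its limit when the connectivity radius $r$ tends to zero and $nr^d\gg\log n$. The limit lies between $f/2$ and $f$, and exceeds $f/2$ only in regions that are enclosed by a ridge of higher density. They give no rate, but conjecture one from simulations. To our knowledge, their theorem has not been improved since.

\subsection{Contribution}

We strengthen this theorem in two directions.

First, we make it quantitative. For a $\beta$-H\"older density with $\beta\le2$, in dimension $d\ge2$, the uniform error is at most of order
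\[
r^{\beta/(\beta+1)}+\sqrt{\frac{\log n}{nr^d}},
\]
and a single density attains this order for all admissible sequences of radii. The Rate Conjecture of \citet[Sec 4.2]{aab} predicts a pointwise error $O(n^{-1/(d+2)})$ for Lipschitz densities when $r\asymp n^{-1/(d+2)}$. We show that for $d\ge2$ it fails at the mode of a Gaussian, and that for another smooth density it fails on an open set. For $d=1$ it holds up to a factor $\sqrt{\log n}$.

Second, we replace the assumption $nr^d\gg\log n$ by $nr^d\to\infty$. Here the limit itself changes. An unusually sparse spot in the sample can start a cascade of deletions from within a region that a ridge would otherwise protect. We compute the effect of such spots through a variational problem. We also show that uniform convergence is lost, for every density, as soon as the degrees are $O(\log n)$.

Several ingredients come from earlier work. Testing cores against balls of intermediate radius, with a VC bound for the error, is the method of \citet{aab}. For $\beta\le 1$ our upper bound on the rate can be extracted from their proof by optimizing that radius; the case $\beta>1$ and the lower bounds are new. The deletion of low-degree nodes is a form of threshold growth \citep{gg}, and the role of rare critical droplets in such processes goes back to \citet{al}. Closest to our second result is the work of \citet{frs} on bootstrap percolation in homogeneous random geometric graphs of logarithmic degree. They describe that model completely on the circle. In the plane they show when a large outbreak spreads, optimize over symmetric ways of starting one, and leave the matching converse as a conjecture. We optimize over all droplets, and prove a converse for cores by a deformation argument (Lemma~\ref{lem:confine}), which plays the role of the regularity theorems of \citet{bohman} and \citet{bg} on the lattice. A similar division into three regimes is known for the chromatic number \citep{mm}.

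\subsection{Setting}

Let $\cX_n=\{X_1,\dots,X_n\}$ be drawn independently from a law $P$ with a uniformly continuous density $f$ on $\bbR^d$, and let $P_n$ be the empirical measure. Such an $f$ is bounded and vanishes at infinity. We write $\core_r(x,\cX_n)$ for the coreness of $x$ in the graph on $\{x\}\cup\cX_n$ that joins points at distance at most $r$. Closed and open balls are $\ball(x,r)$ and $\ball^\circ(x,r)$, the closed $\alpha$-neighborhood of a set $A$ is $A^\alpha$, and its volume is $|A|$. With $\omega:=|\ball(0,1)|$, degrees are measured in units of
\[
N:=n\omega r^d .
\]
The abbreviation w.h.p.\ means with probability tending to one. The letters $c,C$ denote positive constants whose values may change.

The \emph{continuum coreness} $\core_0(x,f)$ is the supremum of the $t\ge0$ for which some open set $S\ni x$ with smooth boundary has $f\ge t$ on $S$ and $f\ge 2t$ on $\partial S$. The result of \citet[Lem 3.9 and Thm 3.11]{aab} is that, if $r\to0$ and $N\gg\log n$,
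\begin{equation}\label{eq:aab}
\sup_{x}\big|N^{-1}\core_r(x,\cX_n)-\core_0(x,f)\big|\longrightarrow0\quad\text{almost surely.}
\end{equation}

\subsection{Outline}

Section~\ref{sec:rates} finds the rate in \eqref{eq:aab}. Section~\ref{sec:sparse} treats arbitrary diverging degrees, and Section~\ref{sec:discussion} lists what remains open. Table~\ref{tab:recap} summarizes the limits.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|l}
Degrees & $d=1$ & $d\ge2$ & Convergence\\ \hline
$N\gg\log n$ & $\core_0$ & $\core_0$ & uniform; sharp rate in Theorems~\ref{thm:rate} and~\ref{thm:sharp}\\
$N\sim\lambda^{-1}\log n$ & $\core_{0,\lambda}$ & $\core_{0,\lambda}$ & pointwise; Theorem~\ref{thm:main}\\
$1\ll N\ll\log n$ & $f/\log4$ & $f/2$ & pointwise; Theorem~\ref{thm:main}
\end{tabular}
\caption{Limits of $N^{-1}\core_r(\cdot,\cX_n)$ when $r\to0$. The function $\core_{0,\lambda}$ is defined in \eqref{eq:clambda}.}
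\label{tab:recap}
\end{table}

\subsection{Preliminary results}

Given a locally finite measure $\mu$ and a radius $r$, call a closed set $S$ \emph{$t$-stable} if
\[
\frac{\mu(S\cap\ball(y,r))}{\omega r^d}\ge t\qquad\text{for all }y\in S.
\]
We refer to the left-hand side as the \emph{degree of $y$ in $S$}. It is upper semicontinuous in $y$, so the closure of a union of $t$-stable sets is $t$-stable. There is thus a largest $t$-stable set, the \emph{$t$-core} of $\mu$. Let $c_n(x)$ be the supremum of the $t$ such that $x$ is in the $t$-core of $P_n$. The nodes of a subgraph of minimum degree $\ell$ form an $\ell/N$-stable set, and the nodes lying in a $t$-stable set induce a subgraph of minimum degree at least $Nt-1$. Hence
\begin{equation}\label{eq:cn}
|c_n(x)-N^{-1}\core_r(x,\cX_n)|\le 1/N\qquad\text{for all }x,
\end{equation}
and we may work with $c_n$. We bound it from below by exhibiting stable sets, and from above by sliding a ball.

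\begin{lem}\label{lem:slide}
Let $S$ be $t$-stable and let $(z_u)_{u\in[0,1]}$ be a continuous path. Suppose that
\[
\mu\big(\ball(y,r)\setminus\ball^\circ(z_u,\alpha)\big)<t\omega r^d\qquad\text{whenever }\|y-z_u\|=\alpha .
\]
If one of the balls $\ball(z_u,\alpha)$ misses $S$, then all of them do.
\end{lem}

\begin{proof}
Otherwise $\dist(z_u,S)=\alpha$ for some $u$, and a point of $S$ nearest to $z_u$ has degree less than $t$ in $S$.
\end{proof}

The effect of the curvature of the ball is measured by
$\chi(\tau):=\bbP(0\le Y_1<\tau\|Y\|^2/2)$, where $Y$ is uniform on $\ball(0,1)$. The next lemma is a two-sided form of \citet[Lem 3.8]{aab}.

\begin{lem}\label{lem:geo}
The ratio $|\ball(y,r)\cap\ball(z,\alpha)|/\omega r^d$ is at least $1/2-\chi(r/\alpha)$ if $\|y-z\|\le\alpha$, and at most $1/2-\chi(r/\alpha)$ if $\|y-z\|\ge\alpha$. The function $\chi$ is non-decreasing and $\chi(\tau)\le d\tau$. If $d\ge2$, then $\chi(\tau)\ge c\tau$ for $\tau\le1$. If $d=1$, then $\chi(1)=0$.
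\end{lem}

\begin{proof}
The ratio is non-increasing in $\|y-z\|$. When $z=y+\alpha e_1$, we have $y+rY\in\ball(z,\alpha)$ exactly when $Y_1\ge r\|Y\|^2/2\alpha$, which gives the first claim. The density of $Y_1$ is at most $d/2$, so $\chi(\tau)\le d\tau$. For $d\ge2$, use $\chi(\tau)\ge\bbP(0\le Y_1<\tau/8,\ \|Y\|\ge1/2)$. For $d=1$, the event defining $\chi(1)$ is empty.
\end{proof}

All our limits are given by a minimax formula over paths. For continuous functions $\phi,\psi$ on $[0,\infty)$ with $0\le\psi(s)\le\phi(s)\le s$, set
\begin{equation}\label{eq:gamma}
\Gamma_{\phi,\psi}(x):=\inf_{\gamma}\ \max\Big\{\phi\big(f(\gamma(1))\big),\ \max_{u\in[0,1]}\psi\big(f(\gamma(u))\big)\Big\},
\end{equation}
the infimum being over continuous paths with $\gamma(0)=x$. Note that $\psi\circ f\le\Gamma_{\phi,\psi}\le\phi\circ f$. Informally, at density $s$, deletions start at levels above $\phi(s)$ and spread at levels above $\psi(s)$.

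\begin{lem}\label{lem:path}
(i) If $0<t<\Gamma_{\phi,\psi}(x)$, there is a compact set $W\ni x$ with $\phi\circ f\ge t$ on $W$ and $\psi\circ f\ge t$ on $\partial W$. Moreover, either $W=\{x\}$, or $W$ is the closure of a connected open set on which $\psi\circ f<\phi\circ f$.

(ii) If $\phi(s)=s$ and $\psi(s)=s/2$, then $\Gamma_{\phi,\psi}=\core_0(\cdot,f)$.
\end{lem}

\begin{proof}
(i) If $\psi(f(x))\ge t$, take $W=\{x\}$. Otherwise let $U$ be the component of $x$ in the open set $\{\psi\circ f<t\}$. It is path-connected, so $\phi\circ f>t$ on $U$ by \eqref{eq:gamma}. In particular $U$ is bounded. As $\psi\circ f=t$ on $\partial U$, we can take $W=\overline U$.

(ii) Let $S$ be admissible at level $t$ in the definition of $\core_0(x,f)$. A path from $x$ ends in $S$ or meets $\partial S$, so $\Gamma_{\phi,\psi}(x)\ge t$. Conversely, let $t$ and $W$ be as in (i). Take a smooth function $g$ equal to $1$ on $W$ and to $0$ outside $W^\delta$, and a regular value $v\in(0,1)$ of $g$. The set $S=\{g>v\}$ has smooth boundary, and $\overline S\setminus W$ lies within $\delta$ of $\partial W$. Letting $\delta\to0$ gives $\core_0(x,f)\ge t$.
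\end{proof}

\section{Convergence Rates}\label{sec:rates}

For $\beta\in(0,1]$, let $\cF(\beta,L)$ be the class of densities $f\le L$ with $|f(y)-f(z)|\le L\|y-z\|^\beta$. For $\beta\in(1,2]$, we require instead that $f\le L$, $\|\nabla f\|\le L$ and $\|\nabla f(y)-\nabla f(z)\|\le L\|y-z\|^{\beta-1}$. The exponent of the bias will be
\[
\sigma:=\frac{\beta}{\beta+1}\ \text{ if } d\ge2,\qquad \sigma:=\beta\wedge1\ \text{ if } d=1 .
\]
Let $\eta$ be the supremum of $|P_n(A)-P(A)|/\omega r^d$ over the sets $A=\ball(y,r)\cap B$ and $A=\ball(y,r)\setminus B$, where $y\in\bbR^d$ and $B$ is any open or closed ball. The VC dimension of this class is bounded in terms of $d$. By the relative deviation inequality \citep[Thm 5.1]{bbl}, for $n\ge2$, with probability at least $1-n^{-2}$, all these sets satisfy $|P_n(A)-P(A)|\le C(\sqrt{P(A)\log (n)/n}+\log (n)/n)$. On that event, if $f\le L$ and $N\ge\log n$,
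\begin{equation}\label{eq:eta}
\eta\le C\sqrt{\log (n)/N},\qquad C=C(d,L).
\end{equation}

\subsection{Upper bound}

\begin{thm}\label{thm:rate}
Let $f\in\cF(\beta,L)$, $n\ge2$, $r\le1$ and $N\ge\log n$. With probability at least $1-n^{-2}$,
\[
\sup_x\Big|\frac1N\core_r(x,\cX_n)-\core_0(x,f)\Big|\le C\Big(r^\sigma+\sqrt{\frac{\log n}{N}}\Big),\qquad C=C(d,L).
\]
\end{thm}

On a ball of radius $\alpha$ centered at $z$, even a smooth density differs from $f(z)$ by order $\alpha$. To gain from smoothness, we shift the ball along the gradient.

\begin{lem}\label{lem:tilt}
For $f\in\cF(\beta,L)$ and $\alpha>0$, there is a continuous map $v:\bbR^d\to\ball(0,\alpha)$ such that, for all $z$,
\[
f\ge f(z)-5L\alpha^\beta\ \text{ on }\ball(z+v(z),\alpha),\qquad f\le f(z)+5L\alpha^\beta\ \text{ on }\ball(z-v(z),\alpha).
\]
\end{lem}

\begin{proof}
If $\beta\le1$, take $v=0$. Otherwise write $g=\nabla f(z)$ and take $v(z)=\alpha g/\max(\|g\|,L\alpha^{\beta-1})$. For $\|w\|\le\alpha$, the product $\langle g,v(z)+w\rangle$ is non-negative if $\|g\|\ge L\alpha^{\beta-1}$, and at least $-L\alpha^\beta$ otherwise. The Taylor remainder at $z\pm(v(z)+w)$ is at most $L(2\alpha)^\beta\le4L\alpha^\beta$.
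\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $\alpha>0$, $\chi=\chi(r/\alpha)$ and $\ve=5L\alpha^\beta+Lr^{\beta\wedge1}$. We show that
\begin{equation}\label{eq:det}
\sup_x|c_n(x)-\core_0(x,f)|\le\ve+2L\chi+\eta .
\end{equation}
The theorem then follows from \eqref{eq:cn}, \eqref{eq:eta} and Lemma~\ref{lem:geo}, with $\alpha=r^{1/(\beta+1)}$ if $d\ge2$ and $\alpha=r$ if $d=1$.

Let $0<t<\core_0(x,f)$, so that $t\le L$. Lemma~\ref{lem:path} gives a compact $W\ni x$ with $f\ge t$ on $W$ and $f\ge2t$ on $\partial W$. Put $Z=W\cap(\partial W)^r$ and consider the compact set
\[
S=W\cup\bigcup_{z\in Z}\ball(z+v(z),\alpha).
\]
If $y\in W\setminus Z$, then $\ball(y,r)\subset W$, and the degree of $y$ in $S$ for $P_n$ is at least $t-\eta$. Any other $y\in S$ lies in one of the added balls, on which $f\ge2t-\ve$. By Lemma~\ref{lem:geo}, its degree is at least $(2t-\ve)(1/2-\chi)-\eta$. Thus $c_n(x)\ge t-\ve-2L\chi-\eta$.

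Now let $t>\core_0(x,f)$, and let $S$ be the $t'$-core of $P_n$, where $t'>t+\ve+L\chi+\eta$. By Lemma~\ref{lem:path}, there is a path $\gamma$ from $x$ with $f\circ\gamma\le2t$ and $f(\gamma(1))\le t$. Put $z_u=\gamma(u)-v(\gamma(u))$. If $y\in\ball(z_1,\alpha)$, then $f\le t+\ve$ on $\ball(y,r)$, so $y\notin S$. If $\|y-z_u\|=\alpha$, then $f\le(2t+\ve)\wedge L$ on $\ball(y,r)$, so
\[
\frac{P_n(\ball(y,r)\setminus\ball^\circ(z_u,\alpha))}{\omega r^d}\le\big((2t+\ve)\wedge L\big)(1/2+\chi)+\eta<t'.
\]
By Lemma~\ref{lem:slide}, $S$ misses $\ball(z_0,\alpha)$, which contains $x$. Thus $c_n(x)\le t'$, and \eqref{eq:det} follows.
\end{proof}

\subsection{Lower bounds}

The bias $r^\sigma$ occurs with both signs. Curvature lowers the coreness at a peak, and raises it in a basin with a narrow outlet.

\begin{prp}\label{prp:peak}
Let $d\ge2$ or $\beta\le1$. Suppose that $f(y)\le f(0)-c_0(\|y\|^\beta\wedge1)$ for all $y$, with $c_0>0$. Then for $r$ small enough, almost surely, $c_n(0)\le\core_0(0,f)-cr^\sigma+\eta$.
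\end{prp}

\begin{proof}
Recall that $\core_0(0,f)\ge f(0)/2$. Let $S\ni0$ be $t$-stable for $P_n$, with $t>0$. It is compact, and almost surely differs from $\{0\}$. Let $y\in S$ have maximal norm $\alpha>0$.

If $d\ge2$, the inclusion $S\subset\ball(0,\alpha)$ gives $t\le(1/2-\chi(r/\alpha))\sup_{\ball(y,r)}f+\eta$. If $\alpha\le r^{1/(\beta+1)}$, then $\chi(r/\alpha)\ge cr^\sigma$. Otherwise, for small $r$, the supremum is at most $f(0)-c_02^{-\beta}r^\sigma$. If $d=1$, then $S\cap\ball(y,r)$ lies in an interval of length $r$, on at least half of which $f\le f(0)-c_0(r/4)^\beta$. In all cases $t\le f(0)/2-cr^\sigma+\eta$.
\end{proof}

\begin{prp}\label{prp:basin}
Let $d\ge2$ and $\beta\in(0,2]$. There are a density $f$ in some $\cF(\beta,L)$, smooth if $\beta=2$, and a ball $O$, such that $c_n\ge\core_0(\cdot,f)+cr^\sigma-\eta$ on $O$ for $r$ small enough.
\end{prp}

\begin{proof}
Write $y=(y_1,y')\in\bbR\times\bbR^{d-1}$. Let $F(y)=(1+\|y'\|^\beta-g(y))\xi(y)$, where $g:\bbR^d\to[0,1/4]$ is smooth, positive at $0$ and supported in $\ball(0,1)$, and $\xi:\bbR^d\to[0,1]$ is smooth, compactly supported and equal to $1$ on $\ball(0,8)$. Let $f=F/\int F$, and let $O\subset\ball(0,1)$ be a ball around $0$ on which $F\le1$. Paths that go to $0$ and then follow the first axis show that $\core_0(\cdot,f)\le1/(2\int F)$ on $O$.

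Let $\alpha=r^{1/(\beta+1)}$, with $r$ so small that $2r\le\alpha\le1/2$. Let $T$ be the open $\alpha$-neighborhood of $\{|y_1|\ge4,\ y'=0\}$. Let $S\supset O$ be the union of $\ball(0,5)\setminus T$ and of all the closed unit balls contained in $\{1\le\|y\|\le8,\ \|y'\|\ge\alpha/2\}$. We bound the degree of $y\in S$ for the measure with density $F$.
\begin{itemize}
\item If $y$ is in one of the unit balls, the degree is at least $(1+(\alpha/2)^\beta)(1/2-dr)$.
\item If $\|y\|\le3$, then $\ball(y,r)\subset S$ and the degree is at least $3/4$.
\item In the remaining case $\|y'\|<\alpha/2$, since otherwise the ball centered at $y+(0,y'/\|y'\|)$ would be one of the unit balls. As $y\notin T$, we get $|y_1|\le4-r$. So $S$ contains $\ball(y,r)\setminus\ball^\circ(z,\alpha)$, where $z$ is the nearer of $\pm4e_1$, and the degree is at least $1/2+\chi(r/\alpha)$.
\end{itemize}
Each bound is at least $1/2+cr^\sigma$ for small $r$, and each uses only the mass of one set from the class defining $\eta$. Dividing by $\int F$ and passing to $P_n$ ends the proof.
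\end{proof}

\begin{rem}\label{rem:conj}
Let $d\ge2$ and $r\asymp n^{-1/(d+2)}$, so that $\eta=O(r\sqrt{\log n})=o(r^\sigma)$ almost surely. The standard Gaussian satisfies the hypotheses of Theorem~\ref{thm:rate} and Proposition~\ref{prp:peak} with $\beta=2$. The error at its mode is therefore of exact order $n^{-2/(3d+6)}$, which disproves the Rate Conjecture. By Proposition~\ref{prp:basin}, the error can be of this order on a whole ball for a smooth density, and of order $n^{-1/(2d+4)}$ for a Lipschitz one.
\end{rem}

\begin{thm}\label{thm:sharp}
For all $d\ge1$ and $\beta\in(0,2]$, there are a density $f$ in some $\cF(\beta,L)$, smooth if $\beta=2$, and $c>0$ with the following property. If $r\to0$ and $N\gg\log n$, then almost surely, for $n$ large enough,
\[
\sup_x\Big|\frac1N\core_r(x,\cX_n)-\core_0(x,f)\Big|\ge c\Big(r^\sigma+\sqrt{\frac{\log n}{N}}\Big).
\]
\end{thm}

\begin{proof}
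Take $f$ proportional to $g_1+g_2$. The peak is $g_1(y)=(1-\|y\|^\beta)\xi(\|y\|)$, with $\xi$ smooth, non-increasing, equal to $1$ near $0$ and to $0$ beyond $1/2$. The crater $g_2:\bbR^d\to[0,1/2]$ is smooth, with compact support disjoint from $\ball(0,1)$. It equals $1/4$ on a ball $B_0$, is at least $1/4$ on a larger concentric ball $B_1$, and equals $1/2$ on $\partial B_1$. Let $E_n=\sup_x|c_n(x)-\core_0(x,f)|$.

We first claim that, almost surely for large $n$,
\begin{equation}\label{eq:biaslow}
E_n\ge cr^\sigma-C\sqrt{\log (n)/N}.
\end{equation}
This follows from Proposition~\ref{prp:peak}, \eqref{eq:eta} and the Borel--Cantelli lemma, unless $d=1$ and $\beta>1$. In that case take $x\in(-1/2,0)$ with $f'(x)>0$. Then $\core_0(x,f)=f(x)/2$, while $[x,x+r]$ is stable at level $P_n([x,x+r])/2r\ge f(x)/2+cr-\eta$.

For those $n$ with $r>n^{-1/(d+3)}$, we have $\sqrt{\log (n)/N}=o(r)$, and \eqref{eq:biaslow} suffices. For the others, $B_0$ contains at least $cn^{1/4}$ disjoint balls of radius $r$. On $B_0$, both $f$ and $\core_0(\cdot,f)$ equal a constant $s>0$. The number of points in each ball is binomial with mean $sN\gg\log n$. By Stirling's formula, it is at most $sN-\frac12\sqrt{sN\log n}$ with probability $n^{-1/8+o(1)}$. Multinomial counts are negatively associated \citep{jp}, so the probability that all counts exceed this value is at most the product of the individual probabilities. That product is at most $\exp(-n^{1/8+o(1)})$, which is summable. Since $Nc_n(y)\le nP_n(\ball(y,r))$, we get $E_n\ge\frac12\sqrt{s\log (n)/N}$ for all such $n$ large enough, almost surely. Together with \eqref{eq:biaslow} and \eqref{eq:cn}, this proves the theorem.
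\end{proof}

\section{Coreness for All Diverging Degrees}\label{sec:sparse}

In this section $f$ is only uniformly continuous, and we assume that
\begin{equation}\label{eq:regime}
r\to0,\qquad N\to\infty,\qquad \frac{\log n}{N}\to\lambda\in[0,\infty].
\end{equation}
The last condition always holds along subsequences. Since $\log r^{-d}=\log n-\log N+\log\omega$, it is equivalent to
\begin{equation}\label{eq:entropy}
N^{-1}\log r^{-d}\to\lambda .
\end{equation}

\subsection{Continuum coreness: $\lambda\in[0,\infty]$}

Let $h(v)=v\log v-v+1$, with $h(0)=1$. For $Z$ Poisson with mean $m$, we have the Chernoff bounds
\begin{equation}\label{eq:poisson}
\bbP(Z\le vm)\le e^{-mh(v)}\quad(0\le v\le1),\qquad \bbP(Z\ge vm)\le e^{-mh(v)}\quad(v\ge1).
\end{equation}
For fixed $v$ and $m\to\infty$, both are sharp up to a factor $e^{o(m)}$, by Stirling's formula.

A sparse spot is described by a \emph{profile}, meaning a Borel function $\rho:\bbR^d\to[0,1]$ equal to $1$ outside a bounded set. We identify $\rho$ with the measure of which it is the density. \emph{From now on, stable sets and cores are taken at radius $1$.} The \emph{cost} and the \emph{degeneracy} of a profile are
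\[
J(\rho):=\frac1\omega\int h(\rho),\qquad D(\rho):=\sup\{\theta\ :\ \text{the $\theta$-core of $\rho$ is non-empty}\}.
\]
A distant half-space is $1/2$-stable, so $1/2\le D(\rho)\le1$.

We now define two functions $\Theta,\Psi$ on $[0,\infty]$. If $d\ge2$, let
\[
\Theta(u):=\inf\{D(\rho)\ :\ J(\rho)\le u\},\qquad\Psi(u):=1/2 .
\]
If $d=1$, let $\theta_*:=1/\log4$ and $u_*:=h(\theta_*)=\frac12h(2\theta_*)$, and define $\Theta(u)\in[\theta_*,1]$ and $\Psi(u)\in[1/2,\theta_*]$ by
\[
h(\Theta(u))=\tfrac12h(2\Psi(u))=u\wedge u_* .
\]
In the latter case both functions are clearly continuous.

\begin{lem}\label{lem:theta}
Let $d\ge2$. The function $\Theta$ is continuous and non-increasing on $[0,\infty]$, with $\Theta(0)=1$ and $\Theta(\infty)=1/2$. For $u>0$ and $\ve\in(0,1)$,
\[
1-\sqrt{2u}\le\Theta(u)<1,\qquad\Theta((1-\ve)u)\le\Theta(u)+\ve .
\]
\end{lem}

\begin{proof}
The profile $(1-\ve)\rho+\ve$ has cost at most $(1-\ve)J(\rho)$ by convexity of $h$, and degeneracy at most $D(\rho)+\ve$. This gives the last inequality, and with monotonicity it gives continuity on $(0,\infty)$. The average $v$ of $\rho$ on any unit ball satisfies $(1-v)^2/2\le h(v)\le J(\rho)$ by Jensen's inequality. Testing with $S=\bbR^d$ yields $\Theta(u)\ge1-\sqrt{2u}$.

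Finally, let $\rho$ equal $v$ on $\ball(0,\alpha+1)$ and $1$ elsewhere, so that $J(\rho)=(\alpha+1)^dh(v)$. If $\theta>\max(v,1/2+d/\alpha)$, the $\theta$-core misses $\ball(0,\alpha)$, and is then empty by Lemmas~\ref{lem:slide} and~\ref{lem:geo}. Taking $v=0$ and $\alpha\to\infty$ shows that $\Theta(u)\to1/2$ as $u\to\infty$. Taking $\alpha=4d$ and $v$ close to $1$ shows that $\Theta(u)<1$ for $u>0$.
\end{proof}

The functions $\phi_\lambda(s):=s\,\Theta(\lambda/s)$ and $\psi_\lambda(s):=s\,\Psi(\lambda/s)$, extended by $0$ at $s=0$, are therefore continuous. With the notation \eqref{eq:gamma}, we define
\begin{equation}\label{eq:clambda}
\core_{0,\lambda}(x,f):=\Gamma_{\phi_\lambda,\psi_\lambda}(x).
\end{equation}

\begin{thm}\label{thm:main}
Under \eqref{eq:regime}, for every $x\in\bbR^d$,
\[
\frac1N\core_r(x,\cX_n)\xrightarrow[n\to\infty]{}\core_{0,\lambda}(x,f)\quad\text{in probability.}
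\]
In particular, if $1\ll N\ll\log n$, the limit is $f(x)/2$ when $d\ge2$, and $f(x)/\log4$ when $d=1$.
\end{thm}

\begin{rem}
By conditioning on $X_i$ and dominated convergence, it follows that for every $\ve>0$, w.h.p.\ all but $o(n)$ nodes satisfy $|N^{-1}\core_r(X_i,\cX_n)-\core_{0,\lambda}(X_i,f)|\le\ve$. The assumption $N\to\infty$ cannot be dropped, since for bounded $N$ the node $x$ is isolated with probability bounded away from $0$. The limit differs in general from $\core_0$ for every $\lambda>0$: on the floor of the crater of Theorem~\ref{thm:sharp}, it is at most $s\,\Theta(\lambda/s)<s$.
\end{rem}

By Lemma~\ref{lem:path}, the case $\lambda=0$ is contained in \eqref{eq:aab}, so we assume $\lambda>0$. The second sentence of the theorem holds because $\phi_\infty=\psi_\infty$. The first follows from Lemmas~\ref{lem:upper} and~\ref{lem:lower} when $d\ge2$, and from Lemma~\ref{lem:one} when $d=1$.

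We prove these lemmas for a Poisson process $\{X_i\}$ of intensity $nf$, where $n$ need not be an integer. This suffices: coreness increases with the point set, and in the usual coupling $\cX_n$ lies w.h.p.\ between Poisson processes of intensities $(n\pm n^{2/3})f$. We also dilate space by $1/r$, and set
\[
k:=N/\omega,\qquad\mu_n:=\frac1k\sum_i\delta_{X_i/r},\qquad f_n(y):=f(ry),\qquad x_n:=x/r .
\]
Then $k\mu_n(A)$ is Poisson with mean $k\int_Af_n$, and $c_n(x)$ is the supremum of the $t$ such that $x_n$ is in the $t$-core of $\mu_n$. The oscillation of $f_n$ on sets of bounded diameter tends to $0$ uniformly.

\subsection{Sparse spots}

The key deterministic fact is that a sparse spot which does not destroy the whole core has only a local effect. The range of this effect is bounded uniformly over all profiles.

\begin{lem}\label{lem:confine}
Let $\ve\in(0,1/2)$ and $R(\ve):=4d/\ve+(4d/\ve)^2$. If a profile $\rho$ equals $1$ on $\ball(x,R(\ve))$, then $x$ belongs to its $(D(\rho)-\ve)$-core.
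\end{lem}

\begin{proof}
Let $\alpha=4d/\ve$ and $\tau=1/\alpha$, so that $\chi(\tau)\le d\tau=\ve/4$. The ball $\ball(x,\alpha)$ is $(1/2-\ve/4)$-stable, which settles the case $D(\rho)\le1/2+3\ve/4$.

Otherwise $\theta:=D(\rho)-\ve/2>1/2+\chi(\tau)$. The $\theta$-core $K$ is non-empty. Since $\rho\le1$, Lemmas~\ref{lem:slide} and~\ref{lem:geo} show that it meets every ball of radius $\alpha$. Take $x'\in K\cap\ball(x,\alpha)$, and move it to $x$ by the map
\[
\Phi(y)=y+\big(1-\|y-x'\|/\alpha^2\big)_+\,(x-x').
\]
As $\Phi-\mathrm{id}$ is $\tau$-Lipschitz, $\Phi$ is a homeomorphism of $\bbR^d$ that multiplies distances by factors in $[1-\tau,1+\tau]$. It is the identity outside $\ball(x',\alpha^2)$, so it maps that ball onto itself, and $\rho=1$ there. Hence $\int_{\Phi(A)}\rho\ge(1-\tau)^d\int_A\rho$ for every Borel set $A$. For $y\in K$, the map $\Phi$ sends $\ball(y,1-\tau)$ into $\ball(\Phi(y),1)$, so
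\[
\frac1\omega\int_{\Phi(K)\cap\ball(\Phi(y),1)}\rho\ \ge\ \frac{(1-\tau)^d}{\omega}\int_{K\cap\ball(y,1-\tau)}\rho\ \ge\ (1-d\tau)(\theta-d\tau)\ \ge\ D(\rho)-\ve .
\]
Thus $\Phi(K)$ is $(D(\rho)-\ve)$-stable, and it contains $\Phi(x')=x$.
\end{proof}

To pass between profiles and point clouds, partition $\bbR^d$ into a grid of half-open cubes of diameter $\delta\le1/4$, called \emph{cells}. For a closed set $S$, let $\widehat S\subset S^\delta$ be the closure of the union of the cells that meet $S$.

\begin{lem}\label{lem:cell}
Let $\|y-y'\|\le\delta$, and let $\mu,\nu$ be measures with $\mu(Q)\le\min(\nu(Q),M|Q|)$ for every cell $Q$ that meets $\ball(y,1)$. Then, with $C_d$ depending only on $d$,
\[
\nu(\widehat S\cap\ball(y',1))\ge\mu(S\cap\ball(y,1))-C_dM\delta\omega .
\]
\end{lem}

\begin{proof}
The cells that meet $S\cap\ball(y,1-2\delta)$ lie in $\widehat S\cap\ball(y',1)$. The other cells that meet $S\cap\ball(y,1)$ lie in $\ball(y,1+\delta)\setminus\ball(y,1-3\delta)$, whose volume is at most $C_d\delta\omega$.
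\end{proof}

An event is \emph{decreasing} if it is preserved by deleting points.

\begin{lem}\label{lem:nucleus}
Let $\rho$ be a profile, $s,\alpha>0$ and $t>sD(\rho)$. There is $R$ such that, for every $z$ with $f_n\le s$ on $\ball(z,R)$, there is a decreasing event $E_z$, determined by the points in $\ball(z,R)$, on which the $t$-core of $\mu_n$ misses $\ball(z,\alpha)$, and
\[
\bbP(E_z)\ge\exp\big(-N(sJ(\rho)+o(1))\big)\quad\text{uniformly in $z$.}
\]
\end{lem}

\begin{proof}
By translation, take $z=0$. Fix $\theta\in(D(\rho),t/s)$. Let $S_m$ be the largest closed set $S$ such that $\int_{S\cap\ball(y,1)}\rho\ge\theta\omega$ for all $y\in S\cap\ball^\circ(0,m)$; it exists by upper semicontinuity. The sets $S_m$ decrease. Their intersection is $\theta$-stable by dominated convergence, hence empty. By compactness, we can fix $m$ such that $S_m$ misses $\ball(0,\alpha)$.

Choose $\delta$ with $C_ds\delta\le t-s\theta$, and let $R=m+3$. Let $E_0$ be the event that $\mu_n(Q)\le s\int_Q\rho$ for every cell $Q$ meeting $\ball(0,m+2)$. On $E_0$, if $S$ is $t$-stable for $\mu_n$, Lemma~\ref{lem:cell} with $\nu=s\rho$ and $M=s$ shows that $\widehat S$ satisfies the condition defining $S_m$. So $S\subset S_m$ misses $\ball(0,\alpha)$.

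The event involves a fixed number of independent counts, the one in $Q$ being dominated by a Poisson variable of mean $ks|Q|$. With $\rho_Q$ the average of $\rho$ on $Q$, the sharpness of \eqref{eq:poisson} and Jensen's inequality give
\[
-\log\bbP(E_0)\le ks\sum_Q|Q|h(\rho_Q)+o(k)\le NsJ(\rho)+o(N).\qedhere
\]
\end{proof}

\subsection{Convergence: $d\ge2$}

For the upper bound, we find a sparse spot and slide a ball from it to $x_n$, going around the places where the sample is too dense. We use the Phragm\'en--Brouwer property of $\bbR^d$: if two points are joined by a path in the complement of each of finitely many disjoint closed sets, then they are joined in the complement of their union. For two sets this follows from the Mayer--Vietoris sequence of their complements and $H_1(\bbR^d)=0$, and the general case follows by induction.

\begin{lem}\label{lem:upper}
If $d\ge2$ and $t>\core_{0,\lambda}(x,f)$, then w.h.p.\ $c_n(x)\le t$.
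\end{lem}

\begin{proof}
\emph{Constants.} Take a path $\gamma$ from $x$ with $f\circ\gamma<2t$ and $\phi_\lambda(f(\gamma(1)))<t$. By continuity of $\phi_\lambda$ and $\Theta$, there are $s>f(\gamma(1))$ and a profile $\rho$ with $sD(\rho)<t$ and $sJ(\rho)<\lambda$. Let $T_a=\{y:\dist(ry,\gamma)<a\}$. Choose $\ve,\zeta>0$ such that $f_n\le2t-2\ve$ on $T_{3\zeta}$ and $f\le s$ on $\ball(\gamma(1),2\zeta)$. Since $t/(2t-\ve)>1/2$, Lemma~\ref{lem:geo} lets us choose $\alpha$, and then the cell diameter $\delta$, such that
\begin{equation}\label{eq:choice}
(2t-\ve)\,\big|\ball(y,1+\delta)\setminus\ball^\circ(z,\alpha-\delta)\big|<t\omega\qquad\text{whenever }\|y-z\|=\alpha .
\end{equation}
Let $R$ and $E_z$ be given by Lemma~\ref{lem:nucleus}.

\emph{Obstacles.} Call a cell $Q\subset T_{3\zeta}$ \emph{heavy} if $\mu_n(Q)>(2t-\ve)|Q|$. Cells are heavy independently, each with probability at most some $q_n\to0$. The \emph{obstacle} of a heavy cell is $Q^{\alpha+1}$, a compact convex set of diameter at most $\Delta:=2\alpha+3$. An \emph{$m$-chain} is a sequence of $m$ distinct heavy cells in which consecutive obstacles meet. A given cell starts an $m$-chain with probability at most $(Cq_n)^m$. Let $\ell=\lceil\log(1/r)\rceil$. As $T_{3\zeta}$ contains $O(r^{-d})$ cells and $q_n\to0$, w.h.p.\ there is no $\ell$-chain.

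Let $F_z$ be the event that, for every $m\le\ell$, no $m$-chain starts within distance $m\Delta$ of $z$. It is decreasing and determined by the points in $\ball(z,2\ell\Delta)$. Uniformly in $z$,
\[
1-\bbP(F_z)\le\sum_{m\ge1}Cm^d(Cq_n)^m\to0 .
\]

\emph{A sparse spot.} Choose at least $c(r\ell)^{-d}$ points $z$ in $\ball^\circ(\gamma(1)/r,\zeta/r)$, at mutual distances greater than $2R+4\ell\Delta$. The corresponding events $E_z\cap F_z$ are independent. Decreasing events of a Poisson process are positively correlated \citep[Thm 20.4]{lp}, so each has probability at least $\exp(-N(sJ(\rho)+o(1)))$. The logarithm of their number is at least $(1-o(1))\log r^{-d}$. By \eqref{eq:entropy} and $sJ(\rho)<\lambda$, w.h.p.\ one of them occurs.

\emph{A path.} We may therefore suppose that $E_z\cap F_z$ holds for some $z\in T_\zeta$, that $F_{x_n}$ holds, and that there is no $\ell$-chain. Consider a component of the union of the obstacles, and let $m<\ell$ be the length of its longest chain. Its diameter is at most $m\Delta$. By $F_z$ and $F_{x_n}$, its convex hull contains neither $z$ nor $x_n$. Since $d\ge2$, the complement of this compact convex set is path-connected, so the component does not separate $z$ from $x_n$.

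Let $A_0$ be the union of $\bbR^d\setminus T_{2\zeta}$ and of the components that meet it. As $\ell\Delta=o(1/r)$, the closed set $A_0$ misses the path-connected set $T_\zeta$, so it does not separate $z$ from $x_n$ either. By the Phragm\'en--Brouwer property, applied to $A_0$ and the remaining components, a path $(z_u)$ in $T_{2\zeta}$ joins $z$ to $x_n$ and avoids all obstacles.

The cells that meet $\ball(z_u,\alpha+1)$ lie in $T_{3\zeta}$ and are not heavy. By \eqref{eq:choice}, the hypothesis of Lemma~\ref{lem:slide} holds for $\mu_n$ along this path. The $t$-core misses $\ball(z,\alpha)$, and hence it misses $x_n$.
\end{proof}

For the lower bound, we remove from the set $W$ of Lemma~\ref{lem:path} the part destroyed by each sparse spot, after moving its boundary away from these spots.

\begin{lem}\label{lem:lower}
If $d\ge2$ and $0<t<\core_{0,\lambda}(x,f)$, then for every $\ve\in(0,\frac t2\wedge\frac14)$, w.h.p.\ $c_n(x)\ge t-C\ve$, where $C$ depends only on $d$ and $\|f\|_\infty$.
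\end{lem}

\begin{proof}
By Lemma~\ref{lem:path}, there is a compact $W\ni x$ with $\phi_\lambda\circ f\ge t$ on $W$ and $f\ge2t$ on $\partial W$. Let $V$ be a compact neighborhood of $W$ on which $\phi_\lambda\circ f\ge t-\ve$, so that $f\ge t/2$ on $V$. Write $W_n=W/r$ and $V_n=V/r$. The stable sets built below stay within a bounded distance of $W_n$, so for large $n$ only cells inside $V_n$ matter. We take $\delta=\ve$, $\alpha=d/\ve$ and $R=R(\ve)>\alpha$.

Call a cell $Q\subset V_n$ \emph{light} if $v_Q:=\mu_n(Q)/\int_Qf_n<1-\ve$. Let $\hat\rho$ equal $v_Q$ on each light cell $Q$, and $1$ elsewhere. Then $\mu_n(Q)\ge(1-\ve)\int_Q\hat\rho f_n$ for all cells in $V_n$. By Lemma~\ref{lem:cell}, it is enough to find a set $S\ni x_n$ that is $(t-C\ve)$-stable for the density $\hat\rho f_n$: the set $\widehat S$ is then stable for $\mu_n$, with a larger $C$.

By \eqref{eq:poisson}, w.h.p.\ no light cell is within distance $R$ of $x_n$, and we assume this. If $\lambda=\infty$, then $f(x)>2t$, and $S=\ball(x_n,\alpha)$ works by Lemma~\ref{lem:geo}. So let $\lambda<\infty$ and $\lambda'=\lambda/(1-\ve)$.

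\emph{Clusters are small and cheap.} Let $Y_Q=k\,h(v_Q\wedge1)\int_Qf_n$. These variables are independent, and $\bbP(Y_Q\ge y)\le e^{-y}$ by \eqref{eq:poisson}. A light cell has $Y_Q\ge c_1N$, where $c_1=h(1-\ve)t|Q|/2\omega$. Fix an integer $m>\lambda'/c_1$. Link two cells if their distance is at most $2R+2$. There are $O(r^{-d})$ connected families of at most $m$ cells in $V_n$. For each of them and for $a\in(\lambda/\lambda',1)$, Markov's inequality gives
\[
\bbP\Big(\sum_QY_Q>N\lambda'\Big)\le(1-a)^{-m}e^{-a\lambda'N}.
\]
By \eqref{eq:entropy}, w.h.p.\ all these sums are at most $N\lambda'$. On this event no connected family of $m$ cells is entirely light. So each \emph{cluster}, meaning a maximal connected family of light cells, has fewer than $m$ cells and satisfies $\sum_QY_Q\le N\lambda'$.

\emph{Each cluster acts locally.} Let $A_j$ be the closure of the union of the cells of the $j$th cluster. The sets $A_j^R$ have bounded diameters and mutual distances greater than $2$. Let $\cJ$ be the set of $j$ such that $A_j^R$ meets $W_n$. For $j\in\cJ$, let $\rho_j$ be the profile equal to $\hat\rho$ on $A_j$ and to $1$ elsewhere, and let $s_j$ be the minimum of $f_n$ on $A_j^{R+2}$. Then $Ns_jJ(\rho_j)\le\sum_QY_Q\le N\lambda'$. Since $s_j$ is a value of $f$ on $V$, Lemma~\ref{lem:theta} gives
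\begin{equation}\label{eq:cluster}
s_jD(\rho_j)\ge s_j\Theta(\lambda'/s_j)\ge\phi_\lambda(s_j)-s_j\ve\ge t-C\ve .
\end{equation}
Let $U_j$ be the complement of the $(D(\rho_j)-\ve)$-core of $\rho_j$. It is open, and $U_j\subset A_j^R$ by Lemma~\ref{lem:confine}.

\emph{The stable set.} Define the compact sets
\[
W'=W_n\cup\bigcup_{j\in\cJ}A_j^R,\qquad S=\Big(W'\setminus\bigcup_{j\in\cJ}U_j\Big)\cup(\partial W')^\alpha .
\]
We have $x_n\in S$. Each $A_j^R$ is either contained in $W'$ or disjoint from it, according to whether $j\in\cJ$. Hence $\partial W'$ is at distance at least $R$ from all light cells. It is also within a bounded distance of $\partial W_n$. So for large $n$, we have $\hat\rho=1$ and $f_n\ge2t-\ve$ on $(\partial W')^\alpha$. By Lemma~\ref{lem:geo}, every point of $(\partial W')^\alpha$ has degree at least $(2t-\ve)(1/2-\ve)$ in $S$.

Any other $y\in S$ has $\ball(y,1)\subset W'$, and this ball meets at most one of the sets $A_j^R$. If it meets none, it lies in $W_n\cap S$ and $\hat\rho f_n\ge t$ on it. If it meets $A_j^R$, then $j\in\cJ$. On the ball, $\hat\rho f_n\ge s_j\rho_j$ and $S$ contains the complement of $U_j$. As $y\notin U_j$, its degree is at least $s_j(D(\rho_j)-\ve)$, which is at least $t-C\ve$ by \eqref{eq:cluster}.
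\end{proof}

\subsection{Convergence: $d=1$}

On the line a dense spot cannot be avoided, so sparse and dense spots compete. At level $\theta f$, their costs are proportional to $h(\theta)$ and $\frac12h(2\theta)$. These are equal at $\theta=1/\log4$.

\begin{lem}\label{lem:one}
If $d=1$, then $c_n(x)\to\core_{0,\lambda}(x,f)$ in probability.
\end{lem}

\begin{proof}
If $f(x)=0$, the limit is $0$, because $c_n(x)\le\mu_n(\ball(x_n,1))/2$, whose mean tends to $0$. Assume $f(x)>0$ and fix $t>0$. Call a closed interval a \emph{barrier} if it has length $1$ and $\mu_n$-mass at least $2t$, and a \emph{gap} if it has length $2$ and misses the $t$-core. We use two deterministic facts.
\begin{itemize}
\item[(A)] If an interval contains $\ball(x_n,1)$ and a gap, but no barrier, then $c_n(x)\le t$. Indeed, if $x_n$ were in the $t$-core, the first point of the core met on the way from the gap to $x_n$ would be the endpoint of a barrier inside the interval.
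\item[(B)] If a compact interval begins and ends with a barrier, and all its closed subintervals of length $2$ have mass at least $2t$, then it is $t$-stable. Indeed, the unit ball around a point within $1$ of an end contains the barrier at that end.
\end{itemize}

For $s>0$, put $a(s)=s\,h(\frac ts\wedge1)$ and $b(s)=\frac s2\,h(\frac{2t}s\vee1)$. Let $I_n$ be intervals with $N^{-1}\log|I_n|\to\kappa\in(0,\infty)$, on which $s_-\le f_n\le s_+$ for constants $s_\pm>0$. Then w.h.p.:
\begin{itemize}
\item[(i)] if $a(s_-)>\kappa$, all subintervals of $I_n$ of length $2$ have mass at least $2t$;
\item[(ii)] if $b(s_+)>\kappa$, then $I_n$ contains no barrier;
\item[(iii)] if $b(s_-)<\kappa$, then $I_n$ contains a barrier;
\item[(iv)] if $a(s_+)<\kappa$ and $s_+<2t$, then $I_n$ contains a gap.
\end{itemize}
For (i), each such subinterval contains one of length $2-\delta$ starting in $\delta\mathbb Z$. By \eqref{eq:poisson}, the latter has mass below $2t$ with probability at most $e^{-Na((1-\delta/2)s_-)}$, and a union bound applies for small $\delta$. For (ii), argue likewise with the traces on $I_n$ of intervals of length $1+\delta$. For (iii), use disjoint unit intervals and the sharpness of \eqref{eq:poisson}.

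For (iv), choose $\theta\in(1/2,1]$ with $\theta<t/s_+$ and $s_+h(\theta)<\kappa$. Let $\rho$ equal $\theta$ on $[-1,1]$ and $1$ elsewhere, so that $J(\rho)=h(\theta)$. In a non-empty closed set $S$, take $y$ with $u=|y|$ minimal. Then $\int_{S\cap\ball(y,1)}\rho$ is at most $2\theta+u(1-3\theta)$ if $u\le1/2$, and at most $1$ otherwise. Hence $D(\rho)\le\theta$. Now apply Lemma~\ref{lem:nucleus}, with $\alpha=1$, at $c|I_n|$ well-separated points.

Let $\kappa(s)=\lambda\wedge u_*s$. By the definitions of $\Theta$ and $\Psi$,
\begin{equation}\label{eq:signs}
a(s)-\kappa(s)\text{ has the sign of }\phi_\lambda(s)-t,\qquad b(s)-\kappa(s)\text{ has the sign of }t-\psi_\lambda(s).
\end{equation}

\emph{Case $u_*f(x)\le\lambda$.} With $s=f(x)$, we have $\phi_\lambda(s)=\psi_\lambda(s)=\theta_*s=\core_{0,\lambda}(x,f)$. Take $\kappa=u_*s$, and let $I_n$ be centered at $x_n$ with length $\min(e^{\kappa N},1/(rN))$. By \eqref{eq:entropy}, $N^{-1}\log|I_n|\to\kappa$. Also $f_n\to s$ uniformly on $I_n$, so $s_\pm$ can be taken arbitrarily close to $s$. If $t>\theta_*s$, then \eqref{eq:signs}, (ii), (iv) and (A) give $c_n(x)\le t$ w.h.p. If $t<\theta_*s$, then (i), (iii) applied to both halves of $I_n$, and (B) give $c_n(x)\ge t$ w.h.p.

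\emph{Case $u_*f(x)>\lambda$.} We use dilates $I_n=I/r$ of fixed intervals, for which $\kappa=\lambda$. If $t>\core_{0,\lambda}(x,f)$, there is $y$ with $\phi_\lambda(f(y))<t$ and $\psi_\lambda\circ f<t$ on the segment from $x$ to $y$. We may assume $u_*f\ge\lambda$ on this segment: otherwise stop at the first point where $u_*f=\lambda$, at which $\phi_\lambda\circ f=\psi_\lambda\circ f$. By \eqref{eq:signs}, (ii) applies to a slightly larger interval and (iv) to a small interval around $y$. By (A), $c_n(x)\le t$ w.h.p.

If $t<t'<\core_{0,\lambda}(x,f)$, let $W$ be the compact interval given by Lemma~\ref{lem:path} at level $t'$. The last part of Lemma~\ref{lem:path}(i) shows that $u_*f\ge\lambda$ on $W$. By \eqref{eq:signs}, (i) applies to a slightly larger interval, and (iii) to small intervals just outside each end of $W$. By (B), $c_n(x)\ge t$ w.h.p.
\end{proof}

\subsection{Failure of uniform convergence}

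Theorem~\ref{thm:main} cannot be made uniform in $x$ when $\lambda>0$. Since all our limits are at most $f$, this is a consequence of the next result. It also shows that, among sequences with $r\to0$ and $N\to\infty$, the condition $N\gg\log n$ is necessary for \eqref{eq:aab}, whatever the density.

\begin{prp}
Under \eqref{eq:regime} with $\lambda>0$, there is $c>0$ such that w.h.p.
\[
\sup_x\big(N^{-1}\core_r(x,\cX_n)-f(x)\big)\ge c .
\]
\end{prp}

\begin{proof}
As before, we may work with $\mu_n$. For small $s>0$ there is a ball on which $s\le f\le2s$. Its dilate contains $cr^{-d}$ disjoint balls of radius $1/2$. Each has mass at least $3s\omega$, and is then $3s$-stable, with probability at least $\exp(-N(2^{-d}s\,h(3\cdot2^d)+o(1)))$. Choose $s$ so small that $2^{-d}s\,h(3\cdot2^d)<\lambda$. By \eqref{eq:entropy} and independence, w.h.p.\ some point $x$ has $c_n(x)\ge3s\ge f(x)+s$.
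\end{proof}

\section{Concluding Remarks and Discussions}\label{sec:discussion}

\subsection{Generalizations}

For $d\ge2$, we have no closed form for $\Theta$, and we do not know whether radial profiles suffice to compute it. This is the analogue for cores of the symmetry conjecture of \citet{frs}. We give no rate in Theorem~\ref{thm:main}, and the case of bounded degrees remains open. We have not addressed the conjecture of \citet[Sec 4.3]{aab} on the number of H-index iterations.

\subsection{Applications}

\citet{aab} suggest graph centralities as a source of notions of data depth. For the coreness, our results indicate how to choose the radius. By Theorems~\ref{thm:rate} and~\ref{thm:sharp}, the best worst-case uniform error is of order $(\log (n)/n)^{\sigma/(d+2\sigma)}$, obtained with $r\asymp(\log (n)/n)^{1/(d+2\sigma)}$. For $d\ge2$, the exponent of the error is $1/(2d+2)$ for Lipschitz densities and $2/(3d+4)$ for smooth ones. By Theorem~\ref{thm:main}, the degrees must be at least of order $\log n$ for the coreness to reflect the global shape of $f$. Below that order, it is asymptotically a fixed multiple of the degree at almost all nodes.

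\end{document}
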